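\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{On-shell coupling of the axion quasi-particle\\ in magnetic topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the electromagnetic coupling of the axion quasi-particle
at its own frequency, in the three-dimensional topological insulator
(TI) model with the Hubbard term. Existing estimates of the decay
constant $f_Q$ use the derivative $\partial\theta/\partial m$ of the
static axion angle with respect to the antiferromagnetic mass $m$. We
show that, in the same one-loop theory, the coupling at the pole is
exactly $[\theta(m)-\theta(0)]/m$. The underlying identity holds to all
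orders in the orbital magnetic field. The coupling therefore depends on
the band topology. For the full lattice model we prove that it is
larger than the single-cone value in the TI phase, where it never
vanishes, and smaller than that value in the normal phase. For strong
magnetic order in the TI phase it can exceed the static estimate by
more than three orders of magnitude. For a Dirac cone with velocity
$v_z$ along the field we sum all Landau levels and obtain the sharp
bound $f_Q^2>|eB|/(8\pi^2v_z)$, which limits what can be gained by
tuning the masses in an axion dark matter search.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The amplitude mode of an antiferromagnetic (AFM) topological insulator
(TI) couples to $\bm E\cdot\bm B$ and so behaves as an axion
quasi-particle~\cite{Li}. In a static magnetic field it mixes with the
photon, and the resulting resonance has been proposed as a detector of
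meV axion dark matter~\cite{Marsh,SE}. The proposal depends on two
material constants, the mass $m_a$ of the mode and its decay constant
$f_Q$.

Ishiwata and Nomura~\cite{IN}, building on Refs.~\cite{I1,I2}, computed
both in the lattice TI model with the Hubbard term. They located the
pole of the propagator at $m_a=2m$, where $m$ is the AFM mass of the
electrons, and evaluated the stiffness $J$ at that pole. For the
electromagnetic vertex they kept the static derivative
$\partial\theta/\partial m$. They found $f_Q$ in the range
$10^2$--$10^4$~eV, a divergence of $f_Q$ where the derivative has a
root, and no qualitative difference between the TI and normal insulator
(NI) phases.

A static vertex is adequate for a mode far below the electronic gap,
such as the 44~GHz mode observed in MnBi$_2$Te$_4$~\cite{Qiu}. The
amplitude mode need not be of this kind. If $M_0$ is the
time-reversal-even mass, the ratio of its frequency to the gap is
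$m/(m^2+M_0^2)^{1/2}$. This is of order one as soon as
$m\gtrsim|M_0|$.

The closest treatment of the frequency dependence is by Lhachemi and
Garate~\cite{LG}. They evaluated the triangle diagram for a continuum
Dirac cone, to first order in the magnetic field and with the frequency
as an independent parameter. They stressed that the static vertex fails
near the gap. The optical magnetoelectric response at fixed magnetic
order is studied in Ref.~\cite{Ahn}, and Ref.~\cite{Zhang} observed that
the static derivative is larger on the inverted side of the band
inversion. These works do not determine the residue of the
self-consistent pole on the lattice or in a quantizing field.

In this paper we calculate that residue, with three results. First, the
vertex at the pole is the difference quotient
$[\theta(m)-\theta(0)]/m$. This follows from an identity valid for any
gapped chiral-symmetric band Hamiltonian and to all orders in the
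orbital field. Second, we prove inequalities that separate the
couplings in the TI and NI phases for all parameters of the lattice
model in those phases. Third, for a Dirac cone we obtain $f_Q$ at
arbitrary field and find a sharp lower bound that does not depend on
either mass. All results are analytic. They are exact within the
approximation of Ref.~\cite{IN}, which we specify below.

Section~\ref{sec:model} defines the model. Section~\ref{sec:mode}
derives the propagator and the vertex in a magnetic field, and
Sec.~\ref{sec:topology} relates the vertex to the band topology.
Section~\ref{sec:search} gives the consequences for the decay constant,
and we conclude in Sec.~\ref{sec:conclusion}. We set $\hbar=c=1$ and
$e^2=4\pi\alpha$. The lattice constant is one except in numerical
estimates.

\section{The model}
\label{sec:model}

In the AFM state the electrons are described by
\begin{align}
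 H&=H_0+m\Gamma^5\,,\qquad H_0(\bm k)=\sum_{a=1}^4d_a(\bm k)\Gamma^a\,,
 \label{eq:H}\\
 d_i&=A_i\sin k_i\quad(i=1,2,3)\,,\qquad
 d_4=M_0+\sum_{i=1}^3\frac{b_i}{2}(1-\cos k_i)\,,
 \label{eq:d}
\end{align}
with $A_i,b_i,m>0$ and the Gamma matrices of Appendix~\ref{app:gamma}.
We use $i=1,2,3$ and $x,y,z$ interchangeably. The parameters $(A_1,A_2)$
of Ref.~\cite{IN} are our $(A_z,A_x=A_y)$. Its $(B_1,B_2)$ are
$-(b_z,b_x=b_y)/4$, and its $d_5=U\phi_{a0}/2$ is our $m$. We write
\begin{gather*}
 \bm d=(d_1,\dots,d_4)\,,\qquad d_0=|\bm d|\,,\qquad d=(d_0^2+m^2)^{1/2}\,,\\
 b_{\min}=\min_ib_i\,,\qquad M_{\max}=M_0+b_x+b_y+b_z\,.
\end{gather*}
The NI phase is $M_0>0$, and the TI phase is $-b_{\min}<M_0<0$.

As in Ref.~\cite{IN}, we work at half filling and zero temperature,
decouple the Hubbard term in the spin channel, and keep Gaussian
fluctuations around the AFM saddle point. A uniform fluctuation then
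obeys the linearization of
\begin{align}
 m=-\frac U4\Tr(\Gamma^5\rho)\,,
 \label{eq:self}
\end{align}
where $\rho$ is the one-particle density matrix and $\Tr$ is the trace
per unit volume.

A static field $B$ along the easy axis $z$ enters $H_0$ through Peierls
phases. We keep only this orbital coupling, which is the origin of the
$\theta$ term. For rational flux per plaquette, $H_0$ is a finite matrix
on the magnetic Brillouin zone. Since $\Gamma^5$ acts on site, the
chiral symmetry
\begin{align}
 \{H_0,\Gamma^5\}=0
 \label{eq:chiral}
\end{align}
holds at every $B$. We assume $|H_0|\ge\lambda>0$. This is true in both
phases at $B=0$ and hence for small $B$~\cite{Nenciu}.

The operator $\cE=(H_0^2+m^2)^{1/2}$ commutes with $H_0$ and $\Gamma^5$,
and $H^2=\cE^2$. The ground state and the gap equation are therefore
\begin{align}
 \rho=\frac12\Bigl(1-\frac H\cE\Bigr)\,,\qquad
 \frac4U=\frac12\Tr\cE^{-1}\,.
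 \label{eq:gap}
\end{align}
Below, $m$ is the solution of this equation in the field. Taking
$\lambda$ to be the lowest value of $|H_0|$, the particle-hole continuum
at zero wavenumber starts at $\omega_c=2(m^2+\lambda^2)^{1/2}$.

\section{The amplitude mode under magnetic field}
\label{sec:mode}

In this section we solve the linear response without expanding in $B$
or in the frequency. We then express the vertex through static
quantities and take the weak-field limit.

\subsection{Propagator and vertex}

Let $m\to m+\delta m\,e^{-i\omega t}$ with $|\omega|<\omega_c$, and put
$X=\Gamma^5H_0$. The linearized equation of motion is
\begin{align}
 \omega\,\delta\rho-[H,\delta\rho]=\delta m\,[\Gamma^5,\rho]
 =-\delta m\,X\cE^{-1}\,.
\end{align}
By Eq.~\eqref{eq:chiral}, $X$ anticommutes with $H$. Hence $[H,X]=2HX$
and $[H,HX]=2\cE^2X$, and the solution is
\begin{align}
 \delta\rho&=\delta m\,(\omega X+2HX)F_\omega
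 =\delta m\,\bigl(\omega\Gamma^5H_0+2mH_0-2\Gamma^5H_0^2\bigr)F_\omega\,,
 \label{eq:drho}\\
 F_\omega&=\frac1{\cE\,(4\cE^2-\omega^2)}\,.
\end{align}
An operator that anticommutes with $\Gamma^5$ is traceless. Only the
last term of Eq.~\eqref{eq:drho} therefore changes the order parameter:
\begin{align}
 \Tr(\Gamma^5\delta\rho)=-2\,\delta m\Tr(H_0^2F_\omega)\,.
 \label{eq:dG}
\end{align}

The current along the field is $e\Tr(v\,\delta\rho)=-i\omega\,\delta P$,
where $v=\partial H_0/\partial k_z$ and $P$ is the polarization. The
last term of Eq.~\eqref{eq:drho} drops out because $v$ anticommutes with
$\Gamma^5$. The middle term gives
$m\Tr[\partial_{k_z}(H_0^2)F_\omega]$, which is the integral of a total
derivative and vanishes. Thus
\begin{align}
 \delta P=K(\omega)\,\delta m\,,\qquad
 K(\omega)=ie\Tr\bigl(v\,\Gamma^5H_0F_\omega\bigr)\,.
 \label{eq:K}
\end{align}
The function $K$ is real and even in $\omega$. By reciprocity of the
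Kubo formula, an electric field $E_z$ shifts $\Tr(\Gamma^5\rho)$ by
$-K(\omega)E_z$. The other five spin fields do not mix with $\delta m$,
even at finite $B$; see Appendix~\ref{app:gamma}.

We now insert these responses in Eq.~\eqref{eq:self} and eliminate $U$
by Eq.~\eqref{eq:gap}. Since
$\frac12\cE^{-1}-2H_0^2F_\omega=\frac12(4m^2-\omega^2)F_\omega$, the
inverse propagator factorizes:
\begin{align}
 2J(\omega)\,(m_a^2-\omega^2)\,\delta m=K(\omega)E_z\,,\qquad
 m_a=2m\,,\qquad J(\omega)=\frac14\Tr F_\omega>0\,.
 \label{eq:eom}
\end{align}
The relation $m_a=2m$ is familiar from the Nambu--Jona-Lasinio
model~\cite{NJL}. At $B=0$, Eq.~\eqref{eq:eom} reproduces the mass and
the stiffness of Ref.~\cite{IN},
\begin{align}
 J\equiv J(m_a)=\int\frac{d^3k}{(2\pi)^3}\frac1{4dd_0^2}\,.
 \label{eq:J}
\end{align}

The dielectric function along the field is
\begin{align}
 \epsilon(\omega)=\epsilon_b(\omega)
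 +\frac{K(\omega)^2}{2J(\omega)\,(m_a^2-\omega^2)}\,,
 \label{eq:eps}
\end{align}
where $\epsilon_b$ is the response at fixed $m$. The strength of the
pole is $\Omega^2=K(m_a)^2/[2J(m_a)]$. A canonical field $\varphi$ with
the interaction $(\alpha/\pi)(\varphi/f_Q)\bm E\cdot\bm B$ would give
$\Omega=\alpha|B|/(\pi f_Q)$. The measurable decay constant is therefore
\begin{align}
 f_Q=\frac{\alpha|B|}{\pi}\,\frac{\sqrt{2J(m_a)}}{|K(m_a)|}\,.
 \label{eq:fQdef}
\end{align}
Both the stiffness and the vertex must be taken at $\omega=m_a$.

\subsection{The vertex at the pole}

Regard the mass for a moment as an external parameter, at fixed $H_0$
and $B$. At $\omega=0$, Eq.~\eqref{eq:K} is the derivative $P'(m)$ of
the Berry-phase polarization~\cite{KSV}. The gap stays open as the mass
grows from $0$ to $m$. Hence $P(m)-P(0)$, the integral of $P'$ along
this path, has no branch ambiguity.

Apply the elementary integral
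\begin{align}
 \int_0^1\frac{dt}{(u+t^2c^2)^{3/2}}=\frac1{u\,(u+c^2)^{1/2}}\qquad(u>0)
\end{align}
to each eigenvalue of $\cE$, with $u=\cE^2-\omega^2/4$ and $c=\omega/2$.
This gives
\begin{align}
 F_\omega=\int_0^1\frac{dt}{4(H_0^2+m_t^2)^{3/2}}\,,\qquad
 m_t^2=m^2-(1-t^2)\frac{\omega^2}4\,.
\end{align}
The integrand is $F_0$ at mass $m_t$, and the factor $v\Gamma^5H_0$ in
Eq.~\eqref{eq:K} does not contain the mass. For $|\omega|\le m_a$ we
conclude that
\begin{align}
 K(\omega)=\int_0^1dt\,P'(m_t)\,.
 \label{eq:Kall}
\end{align}
At the pole $m_t=tm$, and so
\begin{align}
 \boxed{\;K(m_a)=\frac{P(m)-P(0)}{m}\;}
 \label{eq:secantP}
\end{align}

Equations~\eqref{eq:Kall} and \eqref{eq:secantP} use only
Eq.~\eqref{eq:chiral} and the gap of $H_0$. They hold for any number of
bands, for any hopping that respects the chiral symmetry, and to all
orders in $B$.

The reason for Eq.~\eqref{eq:secantP} is visible in
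Eq.~\eqref{eq:drho}. At $\omega=2m$ its last term equals
$-\delta m\,\Gamma^5/(2\cE)$. This is $\delta m/m$ times the term
$-m\Gamma^5/(2\cE)$ in $\rho$. The mode thus rescales, by one common
factor, all the local densities that the AFM order has induced.

\subsection{Weak-field limit}

For the model \eqref{eq:d}, Appendix~\ref{app:weak} gives
$K(\omega)=(\alpha/\pi)B\,\kappa(\omega)+O(B^2)$ with
\begin{align}
 \kappa(\omega)=\frac1\pi\int d^3k\,
 \frac{D\,(12d^2-\omega^2)}{d^3(4d^2-\omega^2)^2}\,,\qquad
 D=\det(\partial_x\bm d,\partial_y\bm d,\partial_z\bm d,\bm d)\,,
 \label{eq:kappa}
\end{align}
where $\partial_i=\partial/\partial k_i$. The static value is
\begin{align}
 \kappa(0)=\frac3{4\pi}\int d^3k\,\frac D{d^5}=\theta'(m)\,.
 \label{eq:static}
\end{align}
This is the known second Chern form expression for the derivative of
the axion angle~\cite{QHZ}, and it fixes our sign convention for
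$\theta$. It is the coupling called $g^{-1}$ in Refs.~\cite{Li,IN}.

The term linear in $B$ in Eq.~\eqref{eq:secantP} now gives
\begin{align}
 \boxed{\;\kappa(m_a)=\frac{\Delta\theta}m\,,\qquad
 f_Q=\frac{m_a\sqrt{J/2}}{|\Delta\theta|}\,,\qquad
 \Delta\theta\equiv\theta(m)-\theta(0)\;}
 \label{eq:main}
\end{align}
The formula of Ref.~\cite{IN} has $m\theta'(m)$ in place of
$\Delta\theta$, with the same $J$.

As a check, a single continuum cone gives (Appendix~\ref{app:LL})
\begin{align}
 \kappa(\omega)=\frac{4M_0\arcsin(\omega/\omega_c)}
 {\omega\,(\omega_c^2-\omega^2)^{1/2}}\,,\qquad
 \omega_c=2(m^2+M_0^2)^{1/2}\,.
 \label{eq:LG}
\end{align}
Up to the sign convention, this is the form factor in Eqs.~(24) and
(28) of Ref.~\cite{LG}. At $\omega=2m$ it equals $\arctan(m/M_0)/m$, as
Eq.~\eqref{eq:main} requires.

\section{The coupling and the band topology}
\label{sec:topology}

Equation~\eqref{eq:main} contains $\theta(0)$, so the coupling retains
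information about the topology of $H_0$. In this section we make this
quantitative for the full lattice model. The single-cone value
\begin{align}
 \vartheta\equiv\arctan(m/|M_0|)
\end{align}
will serve as the reference.

\subsection{The axion angle as an average of winding numbers}

For $\bm y\in\mathbb R^4$ outside the image of $\bm d$, let
\begin{align}
 N(\bm y)=-\frac1{2\pi^2}\int d^3k\,
 \frac{\det(\partial_x\bm d,\partial_y\bm d,\partial_z\bm d,\bm d-\bm y)}
 {|\bm d-\bm y|^4}
 \label{eq:N}
\end{align}
be the integer winding number of $\bm d(\bm k)$ around $\bm y$. The
winding number of $H_0$ is $\nu=N(\bm 0)$. We show in
Appendix~\ref{app:poisson} that
\begin{align}
 \theta(m)=\pi\int d^4y\,N(\bm y)\,p_m(\bm y)\,,\qquad
 p_m(\bm y)=\frac3{4\pi^2}\frac m{(m^2+|\bm y|^2)^{5/2}}\,,
 \label{eq:poisson}
\end{align}
on the branch $\theta(0)=\pi\nu$.

The function $p_m$ is the Poisson kernel of the five-dimensional half
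space~\cite{SW}. It is positive, has unit integral, and has Fourier
transform $e^{-m|\bm q|}$. Integrating over $y_1,y_2,y_3$ leaves
$m/[\pi(m^2+y_4^2)]$, so
\begin{align}
 \pi\int_{y_4>L}d^4y\,p_m=\pi\int_{y_4<-L}d^4y\,p_m=\arctan\frac mL
 \qquad(L>0)\,.
 \label{eq:cauchy}
\end{align}

We evaluate $N$ by counting the points where $\bm d-\bm y$ is directed
along the negative fourth axis. Each counts with the sign of
$\prod_i\cos k_i$. There are none unless $|y_i|<A_i$ for $i=1,2,3$. In
that case $d_i=y_i$ has the solutions $\cos k_i=\pm c_i$, with
$c_i=(1-y_i^2/A_i^2)^{1/2}$. Define
\begin{align}
 \beta_i=b_ic_i\,,\qquad
 \mu=M_0+\sum_i\frac{b_i-\beta_i}2\ge M_0\,,\qquad s=y_4-\mu\,.
\end{align}
With $\Theta$ the step function, the count gives
\begin{align}
 N=\sum_{\bm\eta\in\{0,1\}^3}(-1)^{\eta_1+\eta_2+\eta_3}\,
 \Theta(s-\bm\eta\cdot\bm\beta)\,.
 \label{eq:Nsum}
\end{align}

At each $(y_1,y_2,y_3)$, relabel the directions so that
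$\beta_1\le\beta_2\le\beta_3$. Let $\chi$ be the indicator function of
$(0,\beta_1)$. Then
\begin{align}
 N=\chi(s)-\chi(s-\beta_2)-\chi(s-\beta_3)+\chi(s-\beta_2-\beta_3)\,.
 \label{eq:Nbox}
\end{align}
In particular $\nu=1$ in the TI phase and $\nu=0$ in the NI phase. Three
further properties follow.
\begin{enumerate}
\item[(i)] $-2\le N\le1$, because the two positive terms have disjoint
 supports.
\item[(ii)] $N=0$ for $y_4<M_0$ and for $y_4>M_{\max}$.
\item[(iii)] $N\ge0$ for $y_4<M_0+b_{\min}$. Indeed, $N<0$ requires
 $y_4>\mu+\beta_2$, and
 $\mu+\beta_2\ge M_0+(b_1+b_2)/2+(\beta_2-\beta_1)/2\ge M_0+b_{\min}$.
\end{enumerate}

\subsection{Bounds in the two phases}

We claim that, for all $A_i,b_i,m>0$,
\begin{align}
 \text{TI:}&\qquad
 \vartheta+\arctan\frac m{M_{\max}}\;\le\;-\Delta\theta\;<\;2\pi\,,
 \label{eq:TI}\\
 \text{NI:}&\qquad
 |\Delta\theta|\;\le\;\vartheta-\arctan\frac m{M_0+b_{\min}}\,.
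 \label{eq:NI}
\end{align}
At equal $m$ and $|M_0|$, the single-cone value thus lies strictly
between the couplings of the two phases.

In the TI phase Eq.~\eqref{eq:poisson} reads
\begin{align}
 -\Delta\theta=\pi\int d^4y\,(1-N)\,p_m\,.
 \label{eq:pos}
\end{align}
The integrand is non-negative by (i). Keeping only the two half spaces
in (ii) and using Eq.~\eqref{eq:cauchy} gives the lower bound. By (i)
and (iii), $\theta(m)\ge-2\arctan[m/(M_0+b_{\min})]>-\pi$, which gives
the upper bound.

In the NI phase, fix $(y_1,y_2,y_3)$ and let $I(s)$ be the integral of
$p_m$ over $\mu+s<y_4<\mu+s+\beta_1$. Since $\mu\ge M_0>0$, the function
$I$ is positive and decreasing for $s\ge0$. By Eq.~\eqref{eq:Nbox},
\begin{align}
 \int dy_4\,Np_m=[I(0)-I(\beta_2)]-[I(\beta_3)-I(\beta_2+\beta_3)]\,.
\end{align}
Both brackets lie between $0$ and $I(0)$, so the modulus of their
difference is at most $I(0)$. Moreover $\mu\ge M_0$ and
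$\beta_1\le b_{\min}$. Hence $I(0)$ is at most the integral of $p_m$
over $M_0<y_4<M_0+b_{\min}$. Integrating over $y_1,y_2,y_3$ and using
Eq.~\eqref{eq:cauchy} proves Eq.~\eqref{eq:NI}.

Equation~\eqref{eq:pos} also compares the two vertices. With
$R^2=m^2+|\bm y|^2$ we have $m\,\partial_mp_m=(1-5m^2/R^2)p_m$, and the
factor in parentheses lies in $[-4,1)$. Throughout the TI phase,
therefore,
\begin{align}
 -4<\frac{\kappa(0)}{\kappa(m_a)}<1\,.
\end{align}
Whenever the static vertex has the correct sign in this phase, it is
too small.

\subsection{Band inversion and strong magnetic order}

A change of $M_0$ only translates $N$ along $y_4$. At fixed $m>0$,
Eq.~\eqref{eq:poisson} then shows that $\theta(m)$ is smooth at $M_0=0$,
whereas $\theta(0)$ jumps by $\pi$. The weak-field coupling
$\kappa(m_a)$ thus jumps by exactly $\pi/m$ at the band inversion. The
electronic gap does not close there. The singularity arises because the
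pole touches the continuum.

The stiffness \eqref{eq:J} is continuous at $M_0=0$, since $1/d_0^2$ is
integrable in three dimensions. Equation~\eqref{eq:NI} gives
$|\theta(m)|\le\arctan(b_{\min}/m)$ at that point. It follows that
\begin{align}
 \frac{f_Q(M_0\to0^+)}{f_Q(M_0\to0^-)}
 =\frac{\pi-\theta(m)}{|\theta(m)|}
 \ge\frac\pi{\arctan(b_{\min}/m)}-1>1\,.
\end{align}

The contrast grows with the magnetic order. For any $M_0$ and $m>0$,
Appendix~\ref{app:poisson} shows that
\begin{align}
 |\theta(m)|\le\frac C{m^6}\,,\qquad
 |m\theta'(m)|\le\frac{6C}{m^6}\,,\qquad
 C=\frac{15\pi^2}{32}\prod_iA_ib_i\,.
 \label{eq:strong}
\end{align}
Hence $\Delta\theta\to-\pi\nu$ at large $m$. That a chiral-symmetry-breaking
mass changes the static angle by $\pi$ times the winding number is
known~\cite{SF}. By Eq.~\eqref{eq:main}, this quantized number becomes
the coupling of a small oscillation,
\begin{align}
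 \delta\theta\to-\pi\nu\,\frac{\delta m}m\,,
\end{align}
while the static vertex would give zero.

To summarize, the on-shell coupling has no root in the TI phase and
tends to a quantized value. In the NI phase it is weaker than that of a
single cone and decays at strong order.

\section{Implication to axion search}
\label{sec:search}

Axion dark matter in a magnetic field drives a bulk electric field
proportional to $1/\epsilon(\omega)$~\cite{Marsh,SE}, so the resonance
lies at a zero of Eq.~\eqref{eq:eps}. When the shift from $m_a$ is small
compared with $\omega_c-m_a$, this zero is at
$\omega^2\simeq m_a^2+\Omega^2/\epsilon_b$. Its position and tuning range
are then set by $f_Q$. For larger shifts the full functions $K(\omega)$
and $J(\omega)$ should be used. We discuss $f_Q$ first in a weak field
and then in a quantizing one.

\subsection{The decay constant in a weak field}

Let $f_Q^{\rm st}$ be the decay constant of Ref.~\cite{IN}. The
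stiffness cancels in the ratio,
\begin{align}
 \frac{f_Q}{f_Q^{\rm st}}=\left|\frac{m\theta'(m)}{\Delta\theta}\right|\,,
\end{align}
which for a single cone equals $\sin2\vartheta/(2\vartheta)<1$. The
static estimate is therefore reliable for $m\ll|M_0|$. For the
Mn$_2$Bi$_2$Te$_5$ values used in Ref.~\cite{IN}, $m\simeq10$~meV and
$|M_0|=24$~meV, the single-cone ratio is $0.90$.

For $m\gtrsim|M_0|$ the picture changes. In the TI phase
Eq.~\eqref{eq:TI} gives
\begin{align}
 \frac{m_a\sqrt{J/2}}{2\pi}<f_Q<\frac{m_a\sqrt{J/2}}{\arctan(m_a/2|M_0|)}\,,
\end{align}
so $f_Q$ never diverges. In either phase, the divergence of
$f_Q^{\rm st}$ at $\theta'(m)=0$ marks a stationary point of
$\Delta\theta$ and does not signal a loss of coupling.

A closed form is available when $A_i\to\infty$ at fixed $b_i$, $M_0$
and $m$. Then $\mu\to M_0$ and $\beta_i\to b_i$ in Eq.~\eqref{eq:Nsum},
and dominated convergence gives
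\begin{align}
 \Delta\theta=\sum_{\bm\eta\in\{0,1\}^3}(-1)^{\eta_1+\eta_2+\eta_3}
 \arctan\frac m{M_0+\bm\eta\cdot\bm b}\,.
 \label{eq:eight}
\end{align}
Sums of this kind over Dirac cones are known for the static
angle~\cite{SN}. Table~\ref{tab} lists some values. The reference
parameters of Ref.~\cite{IN} are $A_i=1$~eV and $b_i=0.2$~eV, so for
them this limit is only indicative.

\begin{table}[t]
\centering
\begin{tabular}{c|cc|cc}
 &\multicolumn{2}{c|}{TI, $M_0=-10$ meV}&\multicolumn{2}{c}{NI, $M_0=+10$ meV}\\
 $m_a$ [meV]&$\Delta\theta$&$m\theta'$&$\Delta\theta$&$m\theta'$\\ \hline
 20&$-0.88$&$-0.60$&$0.70$&$0.41$\\
 66&$-1.60$&$-0.59$&$1.00$&$0.00$\\
 100&$-1.85$&$-0.64$&$0.95$&$-0.20$\\
 200&$-2.34$&$-0.78$&$0.69$&$-0.53$
\end{tabular}
\caption{The on-shell coupling $\Delta\theta$ and its static counterpart
$m\theta'$, from Eq.~\eqref{eq:eight} with $b_i=0.2$~eV. In the NI phase
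the static coupling vanishes near $m_a=66$~meV, where the on-shell one
has a maximum.}
\label{tab}
\end{table}

At the point $U=5$~eV used in Ref.~\cite{IN}, our bounds apply without
taking any limit. The gap equation is $2/U=\langle1/d\rangle$, where the
brackets denote the Brillouin zone average. Jensen's inequality gives
$m^2\ge U^2/4-\langle d_0^2\rangle$. For the reference parameters and
$M_0=\pm10$~meV we have $\langle d_0^2\rangle<1.62$~eV$^2$, and so
$m^2>4.63$~eV$^2$. With $C\simeq0.037$~eV$^6$, Eq.~\eqref{eq:strong}
yields
\begin{align}
 |\theta(m)|<3.8\times10^{-4}\,,\qquad|m\theta'(m)|<2.3\times10^{-3}\,.
\end{align}
For $M_0=-10$~meV, therefore,
\begin{align}
 |\Delta\theta|>3.14\,,\qquad f_Q<f_Q^{\rm st}/1300\,.
\end{align}
Reversing the sign of $M_0$ reduces $|\Delta\theta|$ by a factor of more
than $8000$.

These are statements about the residue in the model and are not a
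detector forecast. At this point the pole lies only
$M_0^2/m\simeq0.05$~meV below the continuum, and resolving it would
require a smaller linewidth.

\subsection{The decay constant in a quantizing field}

In a weak field, $f_Q$ can be made arbitrarily small by tuning $m$ and
$M_0$ to zero. This is the region favored in Ref.~\cite{Zhang}. However,
the weak-field expansion needs $v_\perp^2|eB|\ll M_0^2$, where $v_\perp$
is the velocity transverse to the field. For
$v_\perp=1$~eV\,\AA{} and $B=2$~T, the Landau scale
$(2v_\perp^2|eB|)^{1/2}$ is already $7.8$~meV.

We therefore evaluate Eq.~\eqref{eq:fQdef} at arbitrary $B$ for a single
Dirac cone, with velocities $v_\perp$ and $v_z$. Define
\begin{align}
 \vartheta_n=\arctan\frac m{(M_0^2+2nv_\perp^2|eB|)^{1/2}}\,,\qquad
 n=0,1,\dots,n_{\max}\,,
\end{align}
where $n_{\max}$ is the ultraviolet cutoff and $\vartheta_0=\vartheta$.
Appendix~\ref{app:LL} shows that only the lowest Landau level
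contributes to the vertex, while every level adds a positive term to
the stiffness. The result is
\begin{align}
 f_Q^2=\frac{|eB|}{8\pi^2v_z}\,\frac1{\vartheta^2}
 \Bigl[\vartheta\tan\vartheta
 +2\sum_{n=1}^{n_{\max}}\vartheta_n\tan\vartheta_n\Bigr]\,.
 \label{eq:fQLL}
\end{align}
Dropping the sum and using $\tan\vartheta>\vartheta$, we obtain
\begin{align}
 \boxed{\;f_Q>\sqrt{\frac{|eB|}{8\pi^2v_z}}
 \simeq54~{\rm eV}\,\Bigl(\frac B{2~{\rm T}}\Bigr)^{1/2}
 \Bigl(\frac{1~{\rm eV}\,\text{\AA}}{v_z}\Bigr)^{1/2}\;}
 \label{eq:floor}
\end{align}
The bound is independent of $m$, $M_0$, $v_\perp$ and the cutoff.

It is also sharp. Take $m/|M_0|\to0$ and $M_0^2/(v_\perp^2|eB|)\to0$ at
fixed $n_{\max}$. Then $\tan\vartheta/\vartheta\to1$, and
$\vartheta_n\tan\vartheta_n/\vartheta^2\to0$ for each $n\ge1$.

In terms of the pole strength the bound reads
\begin{align}
 \Omega^2\le\omega_S^2\,\vartheta\cot\vartheta<\omega_S^2\,,\qquad
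 \omega_S^2=\frac{e^2|eB|v_z}{2\pi^2}\,.
\end{align}
Here $\omega_S$ is the Schwinger mass~\cite{Schwinger} of the lowest
Landau level. Axion polaritons of that level have been studied for the
phase mode of Weyl charge density waves in Ref.~\cite{BC}. For the
amplitude mode, our result says that the best attainable $\Omega$ grows
only as $\sqrt B$. It also shows that $\Omega\to0$ as $M_0\to0$ at fixed
$m$ and $B$, so the band inversion point itself is not the optimum.

\section{Conclusion}
\label{sec:conclusion}

We have computed the electromagnetic vertex of the axion quasi-particle
at its pole, in the TI model with the Hubbard term. Chiral symmetry
makes it the difference quotient of the static polarization, to all
orders in the orbital magnetic field. In a weak field this gives
$f_Q=m_a\sqrt{J/2}/|\theta(m)-\theta(0)|$, which agrees with the earlier
estimate for $m\ll|M_0|$ and replaces it otherwise.

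The mass of the mode is insensitive to the band topology, but its
coupling is not. The single-cone value separates the TI and NI phases of
the lattice model. In the TI phase the coupling has no root and
approaches $\pi/m$ at strong order. For a Dirac cone in a quantizing
field, the decay constant obeys the sharp bound \eqref{eq:floor}. Its
mass-independent form points to a large velocity along the field as the
property to seek in a material.

The calculation concerns the bulk at zero temperature and shares the
one-loop, spin-channel approximation of Ref.~\cite{IN}. It omits
damping, the Zeeman coupling, the charge channel of the interaction,
and terms that break the chiral symmetry of $H_0$. The bound
\eqref{eq:floor} is proved for the Dirac model only. Including these
effects is the next step toward predictions for a specific compound.

\appendix

\section{Gamma matrices and the other spin fields}
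\label{app:gamma}

Let $\sigma^i$ and $\tau^i$ act on spin and sublattice. We use the basis
of Ref.~\cite{IN},
\begin{align}
 \Gamma^{1,2,5}=\sigma^{1,2,3}\tau^3\,,\qquad
 \Gamma^3=\tau^2\,,\qquad\Gamma^4=-\tau^1\,.
\end{align}
It satisfies
$\tr(\Gamma^5\Gamma^a\Gamma^b\Gamma^c\Gamma^e)=-4\varepsilon^{abce}$ for
indices from 1 to 4, with $\varepsilon^{1234}=1$.

Besides $\Gamma^5$, the decoupled Hubbard term couples to $\Gamma^1$,
$\Gamma^2$ and $\sigma^{1,2,3}$. A rotation by $\pi$ about $z$ is a
symmetry in the field and leaves $\Gamma^5$ invariant. It reverses
$\Gamma^1$, $\Gamma^2$, $\sigma^1$ and $\sigma^2$, so none of these is
induced.

The operator $\sigma^3$ commutes with $\Gamma^5$. Its trace with $\rho$
or $\delta\rho$ therefore reduces to terms
$\Tr[\sigma^3\Gamma^5G(H_0^2)]$, for some function $G$. Inversion, which
is $\Gamma^4$ combined with $\bm r\to-\bm r$, preserves $H_0$ in the
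field and preserves $\sigma^3$, but reverses $\Gamma^5$. These traces
vanish.

Thus $\delta m$ drives no other spin field at any $\omega$, and by
reciprocity no other spin field drives $\delta m$. Those fields can
contribute only to $\epsilon_b$.

\section{Expansion in the magnetic field}
\label{app:weak}

Under the Peierls substitution, the product of two operators with
matrix symbols $a(\bm k)$ and $a'(\bm k)$ has the symbol~\cite{Nenciu}
\begin{align}
 a\star a'=aa'+\frac{ieB}2
 (\partial_xa\,\partial_ya'-\partial_ya\,\partial_xa')+O(B^2)\,.
\end{align}
The trace per volume is $\int d^3k\,\tr a/(2\pi)^3$. Integration by parts
shows that $a\star a'$ and $aa'$ have the same trace.

The symbol of $H_0^2$ is $d_0^2+eB\Sigma+O(B^2)$, with
$\Sigma=\frac i2[\partial_xH_0,\partial_yH_0]$. The Poisson bracket of
two functions of the scalar $d_0^2$ vanishes. The resolvent
$(z-H_0^2)^{-1}$ thus has the symbol
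\begin{align}
 (z-d_0^2)^{-1}+eB\,\Sigma\,(z-d_0^2)^{-2}+O(B^2)\,.
\end{align}
For $|\omega|<\omega_c$, $F_\omega$ is an analytic function of $H_0^2$
near the spectrum. By Cauchy's formula its symbol is
$F_\omega(d_0^2)+eB\Sigma F_\omega'(d_0^2)+O(B^2)$, where
\begin{align}
 F_\omega'(d_0^2)=-\frac{12d^2-\omega^2}{2d^3(4d^2-\omega^2)^2}\,.
\end{align}

The symbol of $v\Gamma^5H_0$ is a combination of the traceless matrices
$\Gamma^a\Gamma^5\Gamma^b$ with $a,b\le4$. The scalar term
$F_\omega(d_0^2)$ therefore does not contribute to Eq.~\eqref{eq:K}. The
remaining trace is $\tr(\partial_zH_0\,\Gamma^5H_0\Sigma)=4iD$. Hence
\begin{align}
 K(\omega)=-4e^2B\int\frac{d^3k}{(2\pi)^3}\,D\,F_\omega'(d_0^2)+O(B^2)\,,
\end{align}
which is Eq.~\eqref{eq:kappa}.

\section{The Poisson representation}
\label{app:poisson}

Consider the vector field $\bm V(\bm y)=\bm y/R^5$ on $\mathbb R^4$,
with $R^2=m^2+|\bm y|^2$. Its divergence is
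\begin{align}
 \nabla\cdot\bm V=\frac{4m^2-|\bm y|^2}{R^7}
 =-\frac\partial{\partial m}\frac m{R^5}\,.
\end{align}
Since $\bm V$ is a gradient field that decays at infinity, it is
determined by its divergence:
\begin{align}
 \bm V(\bm d)=\int d^4y\,(\nabla\cdot\bm V)(\bm y)\,
 \frac{\bm d-\bm y}{2\pi^2|\bm d-\bm y|^4}\,.
\end{align}
We insert this in
$D/d^5=\det(\partial_x\bm d,\partial_y\bm d,\partial_z\bm d,\bm V(\bm d))$
and exchange the integrals, which converge absolutely. With
Eqs.~\eqref{eq:static} and \eqref{eq:N},
\begin{align}
 \theta'(m)=-\frac3{4\pi}\int d^4y\,N\,\nabla\cdot\bm V
 =\pi\frac\partial{\partial m}\int d^4y\,Np_m\,.
\end{align}
As $m\to0$, $p_m$ concentrates at the origin, near which $N=\nu$.
Integrating over $m$ proves Eq.~\eqref{eq:poisson}.

To obtain Eq.~\eqref{eq:strong}, note that Eq.~\eqref{eq:Nsum} is a
triple finite difference of a step function. Therefore
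\begin{align}
 \int dy_4\,Np_m=\int_0^{\beta_1}\!ds_1\int_0^{\beta_2}\!ds_2
 \int_0^{\beta_3}\!ds_3\;
 \frac{\partial^2p_m}{\partial y_4^2}\bigg|_{y_4=\mu+s_1+s_2+s_3}\,.
\end{align}
The Fourier transforms of $\partial_{y_4}^2p_m$ and
$\partial_m\partial_{y_4}^2p_m$ are $-q_4^2e^{-m|\bm q|}$ and
$|\bm q|q_4^2e^{-m|\bm q|}$. Each has a fixed sign, so both functions
have their largest modulus at $\bm y=\bm 0$:
\begin{align}
 |\partial_{y_4}^2p_m|\le\frac{15}{4\pi^2m^6}\,,\qquad
 |m\,\partial_m\partial_{y_4}^2p_m|\le\frac{90}{4\pi^2m^6}\,.
\end{align}
Finally, the integral of $\beta_1\beta_2\beta_3$ over $|y_i|<A_i$ equals
$\prod_i(\pi A_ib_i/2)$. Multiplying these factors by $\pi$ gives
Eq.~\eqref{eq:strong}.

\section{Landau levels of the Dirac model}
\label{app:LL}

Let
\begin{align}
 H_0=v_\perp(\Pi_x\Gamma^1+\Pi_y\Gamma^2)+p\,\Gamma^3+M_0\Gamma^4\,,
\end{align}
with $p=v_zk_z$, $[\Pi_x,\Pi_y]=ieB$ and $M_0\neq0$. Its square is
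\begin{align}
 H_0^2=v_\perp^2(\Pi_x^2+\Pi_y^2-eB\sigma^3)+p^2+M_0^2\,.
\end{align}
The eigenvalues are $p^2+M_n^2$, with $M_n^2=M_0^2+2nv_\perp^2|eB|$.
There are $|eB|/2\pi$ orbitals per unit area. For each of them the level
$n=0$ has two states, both with $\sigma^3=\sgn(eB)$. Each level $n\ge1$
has four states, two for each sign of $\sigma^3$.

Cutoffs on $n$ and $|p|$ commute with $H_0$ and $\Gamma^5$, so they
preserve Eq.~\eqref{eq:eom}. The cutoff on $|p|$ is needed only in the
gap equation, and we remove it in $K$ and $J$.

In Eq.~\eqref{eq:K}, $v=v_z\Gamma^3$, and $F_\omega$ contains only the
matrices $1$ and $\sigma^3$. Only the $\Gamma^4$ term of $H_0$ survives
the matrix trace. Using $\Gamma^3\Gamma^5\Gamma^4=-i\sigma^3$, we find
$K=ev_zM_0\Tr(\sigma^3F_\omega)$, in which all levels with $n\ge1$
cancel. Hence
\begin{align}
 K(\omega)&=\frac{\alpha B}\pi\,2M_0\int dp\,F_\omega(p^2+M_0^2)\,,\\
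 J(\omega)&=\frac{|eB|}{8\pi^2v_z}\sum_{n=0}^{n_{\max}}(2-\delta_{n0})
 \int dp\,F_\omega(p^2+M_n^2)\,.
\end{align}
The vertex is exactly linear in $B$. The integrals follow from
\begin{align}
 \int_{-\infty}^\infty\frac{dp}{(p^2+u^2)(p^2+u^2+c^2)^{1/2}}
 =\frac2{uc}\arctan\frac cu\qquad(u,c>0)\,.
\end{align}
Taking $c=\omega/2$ and $u^2=M_0^2+m^2-c^2$ gives Eq.~\eqref{eq:LG}. At
$\omega=2m$ we obtain
\begin{align}
 |K(m_a)|=\frac{\alpha|B|}\pi\frac\vartheta m\,,\qquad
 J(m_a)=\frac{|eB|}{16\pi^2v_zm^2}\sum_{n=0}^{n_{\max}}(2-\delta_{n0})\,
 \vartheta_n\tan\vartheta_n\,.
\end{align}
Substitution in Eq.~\eqref{eq:fQdef} gives Eq.~\eqref{eq:fQLL}.

\end{document}
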